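\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\ca{{\mathcal A}}
\def\ch{{\mathcal H}}
\def\ck{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\ct{{\mathcal T}}
\def\ga{{\mathfrak A}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\bz{{\mathbb Z}}
\def\tr{\mathop{\rm tr}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[A Short Proof of the Non-commutative de Finetti Theorem]
{A Short Proof of the Non-commutative de Finetti Theorem for Weakly Spreadable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Vecchio and Rossi proved that a stationary quantum stochastic process is weakly spreadable exactly when its tail algebra is the range of a unique normal, invariant conditional expectation which is forward-decoupling. We give a short proof of this theorem. Weak spreadability says that the compression of a future observable to the Hilbert space of the past is unchanged by the shift. This identity holds on the whole von Neumann algebra of the process. It yields the expectation directly, together with its normality, its factorization, the Olshen theorem and the Hewitt-Savage $0$-$1$ law.\\
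For spreadable processes we also derive the full product condition from the Cauchy-Schwarz inequality, with no ergodic theorem. An example shows that weak spreadability does not imply this condition, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

By the theorems of de Finetti and Ryll-Nardzewski, a sequence of random variables has the same law as all its subsequences if and only if it is conditionally independent and identically distributed given its tail. The theorems of Olshen and Hewitt-Savage add that the tail agrees with the invariant $\sigma$-algebra, and that it is trivial in the independent case. We refer to \cite{Kal} for the classical theory.

In non-commutative probability, a specific kind of independence can be characterized by a quantum symmetry, as K\"ostler and Speicher did for freeness \cite{KS}. One can instead keep the classical symmetry and ask which factorization it forces. K\"ostler \cite{K} showed that a spreadable sequence is conditionally independent over its tail algebra when the state is faithful, and the converse fails even for stationary sequences \cite{GK}. Without faithfulness, an invariant normal expectation onto the tail algebra may not exist \cite{DKW,Liu}. Liu \cite{Liu} recovered it by working with bilateral sequences.

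Del Vecchio and Rossi \cite{DR} then obtained an equivalence. They introduced a symmetry, weak spreadability, and a factorization, forward-decoupling, and proved that each characterizes the other \cite[Theorem 6.7]{DR}. The purpose of this note is to give a simpler proof of their result, which is Theorem \ref{main} below.

The main work in \cite{DR} is the construction of the expectation $E$, which follows \cite{Liu}. The map is first defined on localized elements, as the limit of the iterates of the shift $\tau$. It is extended to the von Neumann algebra through Cauchy nets, and the extension is shown to be well defined and continuous. A further approximation shows that it is a projection. Kaplansky's and Tomiyama's theorems finally show that it is a conditional expectation.

We avoid this extension procedure. Let $P_0$ be the projection onto the Hilbert space generated by the variables of negative index. Weak spreadability is equivalent to
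$$P_0\,\tau(X)\,P_0=P_0XP_0$$
for all $X$ in the von Neumann algebra generated by the remaining variables, Lemma \ref{key}. The matrix elements of $\tau^m(X)$ on a dense subspace are then eventually constant, so $E(X)=\lim_m\tau^m(X)$ exists for \emph{every} such $X$. As a limit of $*$-homomorphisms fixing the tail algebra, $E$ is a conditional expectation. Moreover $E(X)$ is given by a formula in terms of $P_0XP_0$, from which normality and forward-decoupling are read off.

The displayed identity is the equation by which Brown and Halmos \cite{BH} characterized Toeplitz operators, and $E(X)$ is the corresponding symbol, see Remark \ref{toeplitz}. Recovering a symbol in this way is a classical idea, developed for general isometries by Douglas \cite{D}; see \cite{Arv} for related results on tail algebras. The limit formula for $E$ comes from \cite{K,Liu,DR}, and identity \eqref{local} below appears, in terms of matrix elements, within the proof of \cite[Theorem 4.1]{DR}. Our contribution is to put the symmetry itself in operator form before anything is constructed. Two short steps are taken from \cite{DR}: the comparison of the two tail algebras in Theorem \ref{olshen}, and the implication (ii)$\Rightarrow$(i) in Theorem \ref{main}. We include their proofs, and no result of the papers just cited is assumed.

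The same formula for $E$ shortens the proofs of two companion results. One is the $0$-$1$ law \cite[Theorem 5.3]{DR}. The other is the full product condition for spreadable processes \cite[Theorem 6.3]{DR}, whose proof there rests on a version of K\"ostler's refined mean ergodic theorem \cite[Theorem 8.4]{K}. Here an elementary orthogonality argument suffices. It is asked in \cite[Remark 6.9]{DR} whether weak spreadability already implies the full product condition, and Proposition \ref{example} shows that it does not.\\

The note is organized as follows. Section \ref{prel} fixes the setting. Section \ref{secolshen} contains the compression identity and the Olshen theorem, and Section \ref{secexp} the construction of $E$. In Section \ref{secmain} we complete the proof of the de Finetti theorem and then derive the two companion results. Section \ref{secnonunital} covers non-unital processes, and Section \ref{secmodel} gives the example. The orthogonality argument, which the main theorem does not need, is in the appendix.

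\section{Preliminaries}\label{prel}

\subsection{Processes and Distributional Symmetries}

Let $\ga$ be a unital $C^*$-algebra and $\bn=\{0,1,2,\ldots\}$. A quantum stochastic process with sample algebra $\ga$ is a sequence of unital $*$-homomorphisms from $\ga$ to a unital $C^*$-algebra equipped with a state. We only need its distribution, which is the state $\varphi$ induced on the unital free product $\ast_\bn\ga$.

We view $\ast_\bn\ga$ inside $\ast_\bz\ga$. We write $i_k$ for the $k$-th embedding of $\ga$, and $\tau$ for the shift automorphism, $\tau\circ i_k=i_{k+1}$. For finite $F\subset\bz$, let $\ca_F$ be the $C^*$-algebra generated by the $i_k(\ga)$, $k\in F$. Its elements are called \emph{localized}. For infinite $F$, let $\ca_F$ be the union of the $\ca_G$ over the finite subsets $G\subset F$. We use the abbreviations $\ca_{<n}$, $\ca_{\geq n}$ and $\ca_{[0,n)}$. A map $h:F\to\bz$ induces a contractive $*$-homomorphism $\alpha_h$ on $\ca_F$ with $\alpha_h\circ i_k=i_{h(k)}$.

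\begin{defin}\label{symm}
A state $\varphi$ on $\ast_\bn\ga$ is:
\begin{itemize}
\item[-] \emph{stationary} if $\varphi\circ\tau=\varphi$;
\item[-] \emph{spreadable} (resp. \emph{exchangeable}) if $\varphi\circ\alpha_h=\varphi$ on $\ca_F$ whenever $F\subset\bn$ is finite and $h:F\to\bn$ is strictly increasing (resp. injective);
\item[-] \emph{weakly spreadable} if it is stationary and
$$\varphi(xyz)=\varphi(x\tau(y)z)$$
for all $n\geq1$, $x,z\in\ca_{[0,n)}$ and $y\in\ca_{\geq n}$.
\end{itemize}
\end{defin}

Clearly, spreadable states are weakly spreadable.\footnote{In \cite{DR}, Definition 6.5 has $\varphi(xyx)$ for $\varphi(xyz)$, and Definition 5.1 has $\varphi(zx)$ for $\varphi(xz)$. We follow the forms used in the proofs of that paper.}

\subsection{Bilateral Extension and Projections onto the Past}

Let $\varphi$ be stationary. Setting $\varphi_\bz(x)=\varphi(\tau^n(x))$ for $x\in\ca_{\geq -n}$ defines its unique shift-invariant extension to $\ast_\bz\ga$. Let $(\pi,\ch,\xi)$ be the GNS triple of $\varphi_\bz$, and let $U$ be the unitary given by $U\pi(x)\xi=\pi(\tau(x))\xi$. We put $\tau(X)=UXU^*$ for every bounded operator $X$ on $\ch$, so that $\tau\circ\pi=\pi\circ\tau$.

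Let $\cR_F$ be the weak closure of $\pi(\ca_F)$, which is also its $\sigma$-weak closure. Set
$$\cR=\cR_{\geq0},\qquad \ct=\bigcap_{n\in\bn}\cR_{\geq n},$$
and note that $\cR_{\geq n}=\tau^n(\cR)$. These are the algebras denoted $\cR_{\varphi_\bz}$ and $\ct_{\varphi_\bz}$ in \cite{DR}. The tail algebra $\ct_\varphi$ is defined like $\ct$, but in the GNS representation $\pi_\varphi$ of $\varphi$. We realize $\pi_\varphi$ on the $\cR$-invariant subspace $\ck=\overline{\pi(\ca_{\geq0})\xi}$.

\begin{defin}
A \emph{conditional expectation} $E:\cR\to\ct$ is a contractive, completely positive, $\ct$-bimodular projection onto $\ct$. It is:
\begin{itemize}
\item[-] \emph{shift-invariant} if $E\circ\tau=E$;
\item[-] \emph{$\varphi$-invariant} if $\langle E(X)\xi,\xi\rangle=\langle X\xi,\xi\rangle$ for all $X\in\cR$;
\item[-] \emph{forward-decoupling} if
\begin{equation}\label{fd}
E(XYZ)=E(XE(Y)Z)
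\end{equation}
whenever $X,Z\in\cR_{[0,n)}$ and $Y\in\cR_{[n,m)}$, with $m>n\geq 1$.
\end{itemize}
\end{defin}

Our only tool is the family of projections $P_n$ onto the subspaces $\overline{\pi(\ca_{<n})\xi}$. They have two evident properties:
\begin{itemize}
\item[(P1)] $P_0\xi=\xi$, and $P_n=\tau^n(P_0)$ increases strongly to $I$;
\item[(P2)] $P_n$ commutes with $\cR_{<n}$, since its range is invariant under the $*$-algebra $\pi(\ca_{<n})$.
\end{itemize}
By (P1), a bounded operator $X$ is determined by its compressions $P_nXP_n$, $n\in\bn$.

\section{Non-commutative Olshen theorem}\label{secolshen}

We first rewrite the symmetry as an operator identity.

\begin{lem}\label{key}
A stationary state $\varphi$ is weakly spreadable if and only if
\begin{equation}\label{toep}
P_0\,\tau(X)\,P_0=P_0XP_0\qquad\text{for all }X\in\cR.
\end{equation}
In that case
\begin{equation}\label{iter}
P_n\,\tau^m(Y)\,P_n=P_nYP_n\qquad\text{for all }m,n\in\bn,\ Y\in\cR_{\geq n}.
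\end{equation}
\end{lem}

\begin{proof}
After a translation, weak spreadability says that $\varphi_\bz(xyz)=\varphi_\bz(x\tau(y)z)$ for $x,z\in\ca_{<0}$ and $y\in\ca_{\geq0}$. Since
$$\varphi_\bz(xyz)=\langle\pi(y)\,\pi(z)\xi,\ \pi(x^*)\xi\rangle,$$
this is \eqref{toep} for $X\in\pi(\ca_{\geq0})$. Both sides of \eqref{toep} are weakly continuous in $X$, which proves the equivalence. Iterating \eqref{toep} gives $P_0\tau^m(X)P_0=P_0XP_0$, and applying $\tau^n$ gives \eqref{iter}.
\end{proof}

\begin{thm}\label{olshen}
If $\varphi$ is weakly spreadable, then
$$\ct=\{X\in\cR:\tau(X)=X\}.$$
Moreover, restriction to $\ck$ is a $*$-isomorphism of $\ct$ onto $\ct_\varphi$.
\end{thm}

\begin{proof}
If $X\in\ct$, then \eqref{iter} gives $P_n\tau(X)P_n=P_nXP_n$ for all $n$, so $\tau(X)=X$. Conversely, a fixed point $X\in\cR$ lies in every $\tau^n(\cR)$.

For the last assertion we argue as in \cite[Theorem 3.2]{DR}. An element of $\ct$ commutes with $U$. If it vanishes on $\ck$, it therefore vanishes on the dense subspace $\bigcup_nU^{-n}\ck$. This proves injectivity. Restriction is a normal $*$-homomorphism, so it maps $\cR_{\geq n}$ onto the weak closure of $\pi_\varphi(\ca_{\geq n})$, and closed balls onto closed balls. Hence it maps $\ct$ into $\ct_\varphi$, and for $S\in\ct_\varphi$ the sets
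$$\{X\in\cR_{\geq n}:\ \|X\|\leq\|S\|,\ X|_\ck=S\}$$
are non-empty. They are weakly compact and decrease with $n$. Any common point is a preimage of $S$ in $\ct$.
\end{proof}

\section{The conditional expectation onto the tail algebra}\label{secexp}

\begin{thm}\label{exp}
Let $\varphi$ be weakly spreadable. For every $X\in\cR$ the weak limit
$$E(X)=\lim_{m\to\infty}\tau^m(X)$$
exists. The map $E$ is the unique normal, shift-invariant conditional expectation of $\cR$ onto $\ct$, and it is $\varphi$-invariant. Furthermore, for all $n\in\bn$,
\begin{align}
P_nE(X)P_n&=\tau^n(P_0XP_0), &&X\in\cR,\label{symbol}\\
P_nE(Y)P_n&=P_nYP_n, &&Y\in\cR_{\geq n}.\label{local}
\end{align}
In particular, for $X\in\cR$,
\begin{equation}\label{kernel}
E(X)=0\iff P_0XP_0=0.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{iter} with $Y=\tau^n(X)$,
$$P_n\tau^m(X)P_n=P_n\tau^n(X)P_n=\tau^n(P_0XP_0)\qquad\text{for }m\geq n.$$
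So the bounded sequence $\tau^m(X)$ has eventually constant matrix elements on the dense subspace $\bigcup_nP_n\ch$. It thus converges weakly, and its limit satisfies \eqref{symbol}, whence \eqref{kernel}. Letting $m\to\infty$ in \eqref{iter} gives \eqref{local}.

The limit lies in every $\cR_{\geq n}$, hence in $\ct$, and $E\circ\tau=E$. Each $\tau^m$ is contractive and completely positive. By Theorem \ref{olshen} it also fixes $\ct$ pointwise and is $\ct$-bimodular. These properties pass to the limit, so $E$ is a conditional expectation onto $\ct$. It is $\varphi$-invariant by \eqref{symbol} with $n=0$, as $P_0\xi=\xi$.

For normality, let a net $X_\lambda\geq0$ increase to $X$ in $\cR$, and put $S=\sup_\lambda E(X_\lambda)$. Taking suprema in \eqref{symbol} gives $P_nSP_n=\tau^n(P_0XP_0)=P_nE(X)P_n$ for all $n$. Thus $S=E(X)$.

Finally, let $E'$ be a normal, shift-invariant conditional expectation onto $\ct$. The bounded sequence $\tau^m(X)$ converges $\sigma$-weakly, so
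$$E'(X)=\lim_mE'(\tau^m(X))=E'(E(X))=E(X).\qedhere$$
\end{proof}

\begin{rem}\label{toeplitz}
The restriction $V$ of $U^*$ to $P_0\ch$ is an isometry whose minimal unitary extension is $U^*$. If $T$ is the compression of $X$ to $P_0\ch$, then \eqref{toep} reads $V^*TV=T$. Thus $T$ is a Toeplitz operator for $V$ in the sense of \cite{BH,D}. Its symbol, the operator commuting with $U$ whose compression is $T$, is $E(X)$.
\end{rem}

\section{Non-commutative de Finetti theorem}\label{secmain}

We can now prove \cite[Theorem 6.7]{DR}.

\begin{thm}\label{main}
For a stationary state $\varphi$ on $\ast_\bn\ga$, the following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is weakly spreadable;
\item[(ii)] there is a unique normal, shift-invariant, $\varphi$-invariant conditional expectation $E:\cR\to\ct$, and it is forward-decoupling.
\end{itemize}
In this case $\ct\cong\ct_\varphi$ by restriction, and \eqref{fd} holds for all $X,Z\in\cR_{[0,n)}$ and all $Y\in\cR_{\geq n}$, localized or not.
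\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Theorems \ref{olshen} and \ref{exp}, only \eqref{fd} remains to be proved. Let $X,Z\in\cR_{[0,n)}$ and $Y\in\cR_{\geq n}$. By (P2) and \eqref{local},
$$P_n\,X\big(Y-E(Y)\big)Z\,P_n=X\,P_n\big(Y-E(Y)\big)P_n\,Z=0.$$
Since $P_0\leq P_n$, \eqref{kernel} gives $E\big(X(Y-E(Y))Z\big)=0$, which is \eqref{fd}.

(ii)$\Rightarrow$(i). For $x,z\in\ca_{[0,n)}$ and $y\in\ca_{\geq n}$, forward-decoupling and $\varphi$-invariance give
$$\varphi(xyz)=\big\langle\pi(x)\,E(\pi(y))\,\pi(z)\xi,\ \xi\big\rangle.$$
The same formula applies to $\tau(y)\in\ca_{\geq n}$, and $E(\pi(\tau(y)))=E(\pi(y))$. Hence $\varphi(x\tau(y)z)=\varphi(xyz)$.
\end{proof}

This completes the proof of the main theorem. We turn to its two companions.

\subsection{The Hewitt-Savage $0$-$1$ law}

The next result is \cite[Theorem 5.3 and Remark 6.6]{DR}.

\begin{cor}\label{zeroone}
For a weakly spreadable state $\varphi$, the following are equivalent:
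\begin{itemize}
\item[(i)] $\ct_\varphi=\bc I$;
\item[(ii)] $\varphi(xyz)=\varphi(xz)\varphi(y)$ for all $n\geq1$, $x,z\in\ca_{[0,n)}$ and $y\in\ca_{\geq n}$;
\item[(iii)] $\omega(\pi(\tau^m(y)))\to\varphi(y)$ for all $y\in\ast_\bn\ga$ and all normal states $\omega$ of $\cR$.
\end{itemize}
\end{cor}

\begin{proof}
Each condition is equivalent to
$$E(\pi(y))=\varphi(y)I\qquad\text{for all }y\in\ca_{\geq0},$$
or, by continuity, for all $y\in\ast_\bn\ga$. For (i), this holds because $E$ is normal and $\varphi$-invariant, with range $\ct\cong\ct_\varphi$. Condition (ii) says, after a translation, that $P_0(\pi(y)-\varphi(y)I)P_0=0$ for $y\in\ca_{\geq0}$, and \eqref{kernel} applies. In (iii) the sequence converges to $\omega(E(\pi(y)))$, and normal states separate the points of $\cR$.
\end{proof}

If $\varphi$ is exchangeable, permuting indices shows that (ii) is equivalent to the same factorization for $x,z\in\ca_F$ and $y\in\ca_G$ with $F\cap G=\emptyset$. This is the block-singleton condition of \cite{DR}.

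\subsection{Spreadable processes}

Together with Theorem \ref{main}, the following gives \cite[Theorem 6.3]{DR}. In the faithful setting the full product condition is due to K\"ostler \cite[Theorem 8.1]{K}.

\begin{thm}\label{full}
Let $F,G\subset\bn$ be finite and disjoint, and let $X,Z\in\cR_F$ and $Y\in\cR_G$. If $\varphi$ is spreadable, then the full product condition
$$E(XY)=E(X)E(Y)$$
holds. If $\varphi$ is exchangeable, then also $E(XYZ)=E(XE(Y)Z)$.
\end{thm}

\begin{proof}
By normality we may take $X=\pi(x)$, $Y=\pi(y)$ and $Z=\pi(z)$, with $x,z\in\ca_F$ and $y\in\ca_G$. Choose $M$ with $F\cup G\subset[0,M)$.

Let $v\in\ca_{<0}$ satisfy $\varphi_\bz(v^*v)=1$. The state $\psi=\varphi_\bz(v^*\,\cdot\,v)$ on $\ast_\bn\ga$ is spreadable. Indeed, $\varphi_\bz$ inherits the symmetry of $\varphi$ by translation, and a map $h$ as in Definition \ref{symm} can be extended by the identity on the negative integers. Lemma \ref{move} gives $\psi(xy)=\psi(x\tau^M(y))$. Varying $v$ and polarizing, we get $P_0\big(XY-X\tau^M(Y)\big)P_0=0$. By \eqref{kernel} and \eqref{fd},
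$$E(XY)=E(X\tau^M(Y))=E(XE(Y))=E(X)E(Y).$$

If $\varphi$ is exchangeable then so is $\psi$, and $\psi(xyz)=\psi(x\tau^M(y)z)$ by definition. The same steps give $E(XYZ)=E(X\tau^M(Y)Z)=E(XE(Y)Z)$.
\end{proof}

\section{Non-unital processes}\label{secnonunital}

In \cite[Section 7]{DR} the sample algebra and the $*$-homomorphisms are allowed to be non-unital. The distribution $\varphi$ is then a state on the non-unital free product, and each $\varphi\circ i_k$ is required to have norm one. Define $\ca_F$ inside the non-unital free product, and let $\cR_F$ again be the weak closure of $\pi(\ca_F)$, which need not contain $I$.

In the proof of Theorem \ref{main}, including Sections \ref{secolshen} and \ref{secexp}, the unit served only to ensure that $\xi\in P_0\ch$ and $\xi\in\ck$. Both facts remain true, since for a positive contractive approximate unit $(e_\lambda)$ of $\ga$ and any $k\in\bz$,
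$$\|\pi(i_k(e_\lambda))\xi-\xi\|^2\leq1-\varphi_\bz(i_k(e_\lambda))\longrightarrow0.$$
Theorem \ref{main} therefore holds for non-unital processes with the same proof. This recovers \cite[Remark 7.9]{DR}.

\section{A model}\label{secmodel}

Spreadability cannot be weakened to weak spreadability in Theorem \ref{full}. In the following example, the variables at $k-1$ and $k+1$ jointly determine part of the variable at $k$ through a commutator.

\begin{prop}\label{example}
There is a weakly spreadable tracial state on $\ast_\bn\bc^4$, with trivial tail algebra, whose conditional expectation does not satisfy the full product condition.
\end{prop}

\begin{proof}
Let $W=\bigoplus_\bz\bz/2\bz$, with standard basis $(\delta_k)$. Define a bilinear map $\beta:W\times W\to W$ by $\beta(u,u')_k=u_{k-1}u'_{k+1}$. Then $\Gamma=W\times W$ is a group under
$$(u,v)(u',v')=(u+u',\,v+v'+\beta(u,u')),$$
with identity $e=(0,0)$ and $(u,v)^{-1}=(u,v+\beta(u,u))$. The elements $a_k=(\delta_k,0)$ and $b_k=(0,\delta_k)$ are commuting involutions. They define an embedding $\iota_k$ of $C^*((\bz/2\bz)^2)=\bc^4$ into $C^*_r(\Gamma)$. Let $\varphi$ be the distribution of $(\iota_k)_{k\in\bn}$ under the canonical trace $\tr$, which is $1$ at $e$ and $0$ at the other group elements. Translation of indices is an automorphism of $\Gamma$, so $\varphi$ is stationary.

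For a half-line $J\subset\bz$, let $\Gamma_J$ consist of the pairs $(u,v)$ with $u$ and $v$ supported in $J$. This is a subgroup, because $k\pm1\in J$ implies $k\in J$. It contains $a_k$ and $b_k$ for $k\in J$, and $\Gamma_{<n}\cap\Gamma_{\geq n}=\{e\}$. So for $g,g'\in\Gamma_{<n}$ and $h\in\Gamma_{\geq n}$, we have $ghg'=e$ exactly when $h=e$ and $gg'=e$. In other words,
$$\tr(ghg')=\tr(gg')\tr(h).$$
By linearity and continuity, $\varphi$ satisfies the factorization in Corollary \ref{zeroone}(ii). Together with stationarity, this makes $\varphi$ weakly spreadable. By that corollary the tail algebra is trivial, and $E(\pi(x))=\varphi(x)I$.

On the other hand, $a_0a_2=(\delta_0+\delta_2,\delta_1)$, and hence $(a_0a_2)^2=b_1$. The word $(a_0a_2)^2$ is the image of some $x\in\ca_{\{0,2\}}$, while $b_1$ is the image of some $y\in\ca_{\{1\}}$. These satisfy $\varphi(xy)=1$ and $\varphi(x)=\varphi(y)=0$.
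\end{proof}

\begin{rem}
The trace is faithful on the group von Neumann algebra of $\Gamma$. In the terminology of \cite{K}, the process above is thus stationary and order independent over its tail algebra, but not fully independent. So condition (c$_{\rm o}$) of \cite[Theorem 0.2]{K} does not imply condition (c), an implication left undecided there.
\end{rem}

\appendix
\section{Separating disjoint supports}

The next lemma takes the place of the ergodic argument of \cite[Section 8]{K} and \cite[Appendix A]{DR}. The principle behind it is known: inner products of bounded vectors cannot encode an infinite linear order, as in the stability of Hilbert spaces \cite{KM}. Related statements appear in \cite[Proposition 3.2]{JT} for representations of oligomorphic groups, and in \cite[Section 9]{EGK} for spreadable sequences of vectors.

\begin{lem}\label{move}
Let $\psi$ be a spreadable state on $\ast_\bn\ga$, and let $F,G\subset[0,M)$ be disjoint. Then $\psi(xy)=\psi(x\tau^M(y))$ for all $x\in\ca_F$ and $y\in\ca_G$.
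\end{lem}

\begin{proof}
We move the indices of $y$ one at a time. For $0\leq k\leq M$, let $y_k$ be obtained from $y$ by adding $M$ to each index $j\geq k$. Then $y_M=y$ and $y_0=\tau^M(y)$, while $y_{k+1}=y_k$ for $k\notin G$. So we fix $k\in G$ and show that
$$\Delta=\psi(xy_{k+1})-\psi(xy_k)$$
vanishes.

Let $N\geq1$, and let $x'$ be obtained from $x$ by multiplying all indices by $N$. For integers $t$ with $Nk\leq t<N(k+M+1)$, put $y(t)=\alpha_{h_t}(y)$, where
$$h_t(j)=\begin{cases}Nj,& j<k,\\ t,& j=k,\\ N(j+M),& j>k.\end{cases}$$
The index $t$ lies strictly between the other two groups of indices. By spreadability, $\psi(y(s)^*y(t))$ therefore takes one value $c$ for all $s<t$, and the value $\bar c$ for all $s>t$.

For $0\leq r<N$ set
$$s_r=Nk+r,\qquad t_r=N(k+M+1)-1-r,\qquad d_r=y(s_r)-y(t_r).$$
If $r<q$, then $s_r<s_q<t_q<t_r$, and so
$$\psi(d_r^*d_q)=c-c-\bar c+\bar c=0.$$
Hence $d=\sum_rd_r$ satisfies $\psi(d^*d)\leq4N\|y\|^2$.

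Since $k\notin F$, the map $j\mapsto\lfloor j/N\rfloor$ is strictly increasing on $NF\cup h_{s_r}(G)$, and it carries $x'y(s_r)$ to $xy_{k+1}$. Since $k+M\notin F$, it is also strictly increasing on $NF\cup h_{t_r}(G)$, and it carries $x'y(t_r)$ to $xy_k$. Thus $\psi(x'd_r)=\Delta$ for every $r$. By the Cauchy-Schwarz inequality,
$$N|\Delta|=|\psi(x'd)|\leq2\sqrt N\,\|x\|\,\|y\|.$$
As $N$ is arbitrary, $\Delta=0$.
\end{proof}

\end{document}
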